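# Two obstructions to uniform Strichartz estimates with Hessian weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjölin's theorem gives Fourier extension estimates for convex plane curves, with an affine weight and a constant independent of the curve. We show that two natural extensions of it are false. First, for $d\ge2$ and every indefinite signature, a graph over $[0,1]^d$ can have an injective Gauss map and Hessian determinant arbitrarily close to $\pm1$, and yet lie in an arbitrarily thin slab. No nontrivial restriction, Strichartz or $L^p$-improving estimate is therefore uniform over such graphs. Second, the $L^r_tL^q_x$ version of Sjölin's theorem fails for convex curves whenever $q>2r$, although Knapp's condition holds for $q<\infty$. In particular, the weighted Strichartz estimate of Kenig, Ponce and Vega fails for a smooth convex symbol when $r<5$.

## 1 Introduction

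Let $\Omega\subset\mathbb R^d$ be a box and let $\phi\in C^2(\Omega)$ be real-valued. For $1\le r\le\infty$ put
$$E_\phi F(x,t)=\int_\Omega e^{i(x\cdot\xi+t\phi(\xi))}\,|\det D^2\phi(\xi)|^{\frac1{dr}}F(\xi)\,d\xi .$$
We are concerned with the estimate
$$\|E_\phi F\|_{L^r_t(L^q_x)}\le C\|F\|_{L^s(\Omega)},\qquad \frac1{s'}=\frac1q+\frac2{dr}.\tag{1.1}$$
For $q=r$ this is the Fourier extension estimate for the affine surface measure $|\det D^2\phi|^{1/(d+2)}d\xi$. For $s=2$ it is a Strichartz estimate for $e^{it\phi(D)}$. The weight makes (1.1) invariant under affine changes of $\xi$, so one hopes for a constant $C$ that is uniform over large classes of phases.

The model result is due to Sjölin [Sj74]; see also [Ob01], [Fr21]. If $d=1$ and $q=r>4$, then (1.1) holds for all convex $\phi$, with $C$ independent of $\phi$. Sjölin also showed that it can fail for smooth oscillating curves. Kenig, Ponce and Vega [KPV91] proved (1.1) for $d=1$, $s=2$ and all $4\le r\le\infty$. They assume that $\phi''$ changes monotonicity finitely often and behaves like a power where it degenerates. For a general convex $\phi$ and $s=2$, interpolation between Sjölin's and Plancherel's theorems gives only $r\ge6$.

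For $d\ge2$ the correct hypothesis is not known. Carbery and Ziesler [CZ02] studied the problem for convex hypersurfaces. Oberlin [Ob04], [Ob10] obtained uniform estimates assuming that certain maps built from finite differences of $\phi$ have bounded multiplicity. Li [Li22] treated all compact smooth surfaces in $\mathbb R^3$, with a loss in the exponents. This leaves two basic questions, which to our knowledge have not been answered.

1. *Is it enough that $D^2\phi$ is nondegenerate and $\nabla\phi$ is injective?* For $d=1$ this is essentially Sjölin's hypothesis.
2. *For $d=1$, is convexity enough for the full Strichartz range, as it is when $q=r$?*

We answer both in the negative.

Our first example is related to the functions $N^{-1}e^{\xi_1}\sin(N\xi_2)$, which Gressman [Gr11] used to show that a lower bound on $|\det D^2\phi|$ implies no sublevel set estimate. Their gradients have multiplicity comparable to $N$. What is new here is that the multiplicity can be reduced to one.

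The second example is closest in spirit to the convex sequences with which Fu, Ren and Wang disproved an $L^4$ maximal estimate for exponential sums (see the account in [GT26]). We concentrate the curvature near a sheared lattice parabola. The shear allows a translation in $x$ to undo the passage of time.

The results are stated in Subsection 1.2. Section 2 treats Knapp's condition, and Section 3 collects the tools for the constructions. The two theorems are proved in Sections 4 and 5.

The letters $c,C$ denote positive constants that may change between occurrences. They may depend on the dimension and the exponents, but not on the integer $N$.

### 1.1 Fundamental concepts and basic assumptions

We call $(s,r,q)\in[1,\infty]^3$ *admissible* if $r<\infty$ and the relation in (1.1) holds. For such a triple, $\mathcal A(\phi,\Omega)\in[0,\infty]$ denotes the best constant in (1.1). It increases with $\Omega$.

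Let $\Lambda$ be an invertible affine map, $\ell$ an affine function and $\kappa>0$. Then
$$\mathcal A(\kappa\,\phi\circ\Lambda+\ell,\ \Lambda^{-1}\Omega)=\mathcal A(\phi,\Omega).\tag{1.2}$$
Indeed, adding $\ell$ translates $x$ by a multiple of $t$ and introduces a unimodular factor, which does not change the inner norm. The factor $\kappa^{1/r}$ in the weight is cancelled by rescaling $t$. Finally, $|\det\Lambda|$ appears with the exponent $\frac2{dr}-1+\frac1q+\frac1s=0$.

### 1.2 The main results

**Theorem 1.1.** *Let $d\ge2$ and $1\le k\le d-1$.*

(a) *For every $\varepsilon>0$ there is a polynomial $\phi$ such that, on $[0,1]^d$, the map $\nabla\phi$ is injective, $D^2\phi$ is nondegenerate with exactly $k$ negative eigenvalues, and*
$$\big|\,|\det D^2\phi|-1\big|\le\varepsilon,\qquad |\phi|\le\varepsilon .$$

(b) *There is $\phi\in C^\infty([0,1]^d)$ with $\mathcal A(\phi,[0,1]^d)=\infty$ for every admissible triple, such that on $\{\xi_1>0\}$ the map $\nabla\phi$ is injective and $D^2\phi$ is nondegenerate with exactly $k$ negative eigenvalues.*

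In (a) the weight is nearly constant, so the failure does not depend on its choice.

**Corollary 1.2.** *Let $\phi$ be as in Theorem 1.1(a), with $\varepsilon\le\frac12$, and let $\mu$ be the affine surface measure on its graph.*

(i) *For all $1\le s,q\le\infty$ and $1\le r<\infty$, admissible or not, the norm of $E_\phi:L^s\to L^r_t(L^q_x)$ is at least $c\varepsilon^{-1/r}$.*

(ii) *For $1\le p<q\le\infty$, the norm of $f\mapsto\mu*f$ from $L^p$ to $L^q$ is at least $c\varepsilon^{1/q-1/p}$.*

(iii) *The mass of $\mu$ is at least $c$, while the convex hull of its support has volume at most $2\varepsilon$.*

Part (iii) says that even the affine isoperimetric inequality fails for these graphs. For convex curves there is no obstruction of this kind (Proposition 2.2), but there is an arithmetic one.

**Theorem 1.3.** *Let $d=1$.*

(a) *For every large $R$ there is a smooth $\phi$ on $[0,1]$, with $\phi''>0$ and $|\phi'|\le1$, and there is $F\ne0$, such that for every admissible triple with $q>2r$,*
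$$\|E_\phi F\|_{L^r_t([0,R];L^q_x)}\ge c\,R^{\frac13(\frac1r-\frac2q)}\|F\|_{L^s}.$$

(b) *There is $\phi\in C^\infty([0,1])$, with $\phi''>0$ on $(0,1]$, such that $\mathcal A(\phi,[0,1])=\infty$ for every admissible triple with $q>2r$.*

For $s=2$ we have $\frac1r-\frac2q=\frac5r-1$. Thus the estimate of [KPV91] is false for general convex symbols when $4\le r<5$, and it fails by a power of the length of the time interval.

We do not determine the full range for convex curves. For $s=2$, the interval $5\le r<6$ remains open.

## 2 Necessary conditions

The following is the usual Knapp test.

**Lemma 2.1.** *Let $B\subset\Omega$ be a box on which $|\phi-\ell|\le h$ for some affine function $\ell$. Then*
$$\mathcal A(\phi,\Omega)\ge c\,|B|^{-1/q}h^{-1/r}\,\big\||\det D^2\phi|^{\frac1{dr}}\big\|_{L^{s'}(B)}.\tag{2.1}$$

*Proof.* Both sides are invariant under the changes in (1.2), so we may assume $B=[0,1]^d$, $\ell=0$ and $h=1$. If $\max_j|x_j|\le\frac1{2d}$ and $|t|\le\frac12$, the phase is at most $1$ in modulus on $B$. Hence, for $F\ge0$ supported in $B$,
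$$\operatorname{Re}E_\phi F(x,t)\ge\tfrac12\int_B|\det D^2\phi|^{\frac1{dr}}F .$$
Now take the supremum over such $F$ with $\|F\|_{L^s}=1$. ∎

*Knapp's condition* is the boundedness of the right-hand side of (2.1). It cannot detect the failure in Theorem 1.3.

**Proposition 2.2.** *Let $d=1$ and let $(s,r,q)$ be admissible with $q<\infty$. The right-hand side of (2.1) is bounded uniformly over all convex $\phi\in C^2$ and all intervals $B$.*

*Proof.* We may again assume $B=[0,1]$ and $|\phi|\le1$. Put $\beta=s'/r$. Admissibility and $q<\infty$ give $\beta<\frac12$.

For $j\ge1$ let $B_j$ be the set of points of $B$ whose distance to the endpoints lies in $[2^{-j-1},2^{-j}]$. By convexity, $|\phi'|\le2^{j+2}$ on $B_j$, so $\int_{B_j}\phi''\le C2^j$. Hölder's inequality gives
$$\int_B(\phi'')^\beta\le C\sum_j2^{-j(1-\beta)}2^{j\beta}\le C.\qquad∎$$

## 3 Auxiliary results

### 3.1 A chain of double spirals

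The curve below will be the image of the gradient along one side of a thin rectangle. It has to be long and embedded, while its first coordinate has a bounded primitive.

**Lemma 3.1.** *For every $N\ge1$ there are $L\ge N^2$ and a smooth unit speed curve $\Gamma=(\Gamma_1,\Gamma_2):[0,L]\to\mathbb R^2$ with the following properties.*

(i) *$|\Gamma''|+|\Gamma'''|\le C$ and $|\Gamma|\le CN$.*

(ii) *The function $a(\sigma)=\int_0^\sigma\Gamma_1$ satisfies $|a|\le C$ and $a(L)=0$.*

(iii) *If $0<\eta\le\frac1{10}$ and $|\Gamma(\sigma)-\Gamma(\sigma')|\le\eta/N$, then $|\sigma-\sigma'|\le C\eta$.*

(iv) *On $[0,1]$ and $[L-1,L]$ the curve moves upwards along the vertical axis. On $[1,L-1]$ we have $\Gamma_2(0)+1\le\Gamma_2\le\Gamma_2(L)-1$.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $u\ge0$ define $\rho$ and $\theta$ by
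$$\rho'(u)=1-\Big(1-\frac1N\Big)\chi(u-2)\chi(N+4-u),\qquad\rho(0)=0,$$
$$\theta'(u)=\chi(u-1)\chi(N+5-u),\qquad\theta(N+5)=\frac\pi2 .$$
Then $1/N\le\rho'\le1$. Also $\rho'=1/N$ on $[3,N+3]$, so $\rho(N+5)\le6$. Let $U$ be defined by $\rho(U)=7$, so that $N+6\le U\le N+12$. Put
$$z(u)=\rho(u)e^{i\theta(u)},\qquad z(-u)=-z(u),\qquad 0\le u\le U.$$

The curve $z$ is linear near $0$, hence smooth, and each of its derivatives is bounded independently of $N$. At every $u\ge0$, either $\rho'=1$, or $\theta'=1$ and $\rho\ge2$. Therefore $1\le|z'|\le8$. The curve runs from $-7i$ to $7i$, and it lies on the imaginary axis wherever $|z|\ge6$.

Concatenate the $N$ pieces $z+14ij$, $0\le j<N$, and let $\Gamma$ be the arclength parametrisation of the result. Then $L\ge2N^2$, and (i) and (iv) hold.

*Proof of (ii).* Since $z$ is odd, the integral of $\Gamma_1$ over each complete piece is zero. It remains to bound $\int z|z'|\,du$ over subintervals of $[0,U]$. The complement of $[3,N+3]$ in $[0,U]$ has bounded length. On $[3,N+3]$,
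$$z|z'|=\rho\sqrt{N^{-2}+\rho^2}\;e^{i(u+\theta_0)}$$
for a constant $\theta_0$. The amplitude is monotone and bounded, so an integration by parts gives the bound.

*Proof of (iii).* Suppose first that the two points belong to the same piece, with parameters $u,u'$. Comparing moduli and using $\rho'\ge1/N$, we get $\big||u|-|u'|\big|\le\eta$. This suffices if $u$ and $u'$ have the same sign. If $u\ge0\ge u'$, then
$$2\rho(u)\le|z(u)-z(u')|+|z(u)-z(|u'|)|\le9\eta .$$
Since $\rho(u)=u$ on $[0,2]$, it follows that $u\le5\eta$ and $|u'|\le6\eta$.

Suppose now that the points belong to different pieces. The pieces lie in discs of radius $7$ with disjoint interiors, so each point is at distance more than $6$ from the centre of its disc. Both therefore lie on the straight segment through the junction of two consecutive pieces. There $|\sigma-\sigma'|=|\Gamma(\sigma)-\Gamma(\sigma')|$. ∎

### 3.2 Smooth maxima

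We use the standard regularised maximum. Let $\omega$ be a smooth even probability density supported in $[-\frac1{10},\frac1{10}]$, and put
$$M(y)=\int_{\mathbb R^N}\max_n\,(y_n+w_n)\prod_n\omega(w_n)\,dw,\qquad y\in\mathbb R^N.$$
This function is smooth and convex, with $\partial_nM\ge0$ and $\sum_n\partial_nM=1$. It equals $y_n$ whenever $y_n\ge y_m+\frac15$ for all $m\ne n$.

Let $p_1,\dots,p_N$ be smooth functions on $\mathbb R$ and let $p=M(p_1,\dots,p_N)$. The chain rule gives
$$|p'|\le\max_n|p_n'|,\qquad p''\ge\min_np_n''.\tag{3.1}$$

### 3.3 Assembling a sequence of examples

Let $I_N=[4^{-N},2\cdot4^{-N}]$ for $N\ge1$. Fix a locally finite smooth partition of unity $(\chi_N)$ on $(0,1]$ such that $\chi_N=1$ on $I_N$ and each $\chi_N$ vanishes near $0$.

Given smooth functions $g_N$ on $\mathbb R$, choose $0<\epsilon_N\le1$ with $\epsilon_N\|\chi_Ng_N\|_{C^N([0,1])}\le2^{-N}$. Then
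$$g=\sum_N\epsilon_N\chi_Ng_N\in C^\infty([0,1]),\qquad g=\epsilon_Ng_N\ \text{ on }I_N.\tag{3.2}$$
The same numbers $\epsilon_N$ can be used for finitely many sequences at once.

## 4 The indefinite case

### 4.1 The construction in two variables

**Proposition 4.1.** *For every $N\ge1$ there is a smooth function*
$$\phi_N(\xi_1,\xi_2)=a_N(\xi_1)+\xi_2b_N(\xi_1)+\xi_2^2c_N(\xi_1)$$
*on $[0,1]^2$ such that $\nabla\phi_N$ is injective and*
$$|\det D^2\phi_N+1|\le\frac1{2N},\qquad|\phi_N|\le\frac CN .$$
*Near the endpoints of $[0,1]$, the functions $a_N$ and $c_N$ vanish and $b_N$ is affine and strictly increasing. Moreover,*
$$b_N(0)<\partial_2\phi_N(\xi)<b_N(1)\qquad\text{for }0<\xi_1<1.\tag{4.1}$$

*Proof.* Take $\Gamma$, $L$ and $a$ from Lemma 3.1, and let $\delta>0$ be a small absolute constant. On the rectangle $D=[0,L]\times[0,\delta/N]$ define
$$\psi(\sigma,h)=a(\sigma)+h\Gamma_2(\sigma)-\tfrac12h^2\Gamma_1'(\sigma).$$
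By (i) and (ii) of the lemma, $|\psi|\le C$. Differentiation gives
$$\nabla\psi=\big(\Gamma_1+h\Gamma_2'-\tfrac12h^2\Gamma_1'',\ \ \Gamma_2-h\Gamma_1'\big)=\Gamma(\sigma)+O(h),$$
$$D^2\psi=A(\sigma)+O(h),\qquad A=\begin{pmatrix}\Gamma_1'&\Gamma_2'\\ \Gamma_2'&-\Gamma_1'\end{pmatrix}.$$
Since $\Gamma$ has unit speed, $A(\sigma)$ is orthogonal with determinant $-1$. Hence $|\det D^2\psi+1|\le C\delta/N\le\frac1{2N}$.

Suppose that $\nabla\psi$ takes the same value at $P=(\sigma,h)$ and $P'=(\sigma',h')$. Then $|\Gamma(\sigma)-\Gamma(\sigma')|\le C\delta/N$, and (iii) gives $|\sigma-\sigma'|\le C\delta$. On the segment from $P$ to $P'$ we therefore have $D^2\psi=A(\sigma)+O(\delta)$. For small $\delta$ this yields
$$0=|\nabla\psi(P)-\nabla\psi(P')|\ge\tfrac12|P-P'|,$$
so $\nabla\psi$ is injective.

The area of $D$ is $|D|=\delta L/N\ge\delta N$. Put
$$\phi_N(\xi_1,\xi_2)=|D|^{-1}\psi(L\xi_1,\delta\xi_2/N).$$
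This rescaling preserves the Hessian determinant and the injectivity of the gradient, and it gives $|\phi_N|\le C/N$.

The behaviour near the endpoints follows from (iv) and $a(L)=0$. Finally, (4.1) follows from (iv) and the formula $\partial_h\psi=\Gamma_2-h\Gamma_1'$, since $h<1$. ∎

### 4.2 Proof of Theorem 1.1(a) and Corollary 1.2

Choose signs $e_3,\dots,e_d\in\{\pm1\}$, exactly $k-1$ of them negative. On $[0,1]^d$ put
$$\Phi_N(\xi)=N^{1-2/d}\Big(\phi_N(\xi_1,\xi_2)+\frac1{2N}\sum_{j\ge3}e_j\xi_j^2\Big).$$
Its gradient is injective and its Hessian has exactly $k$ negative eigenvalues. Moreover,
$$|\det D^2\Phi_N|=|\det D^2\phi_N|,\qquad|\Phi_N|\le CN^{-2/d}.\tag{4.2}$$

For large $N$, the function $\Phi_N$ satisfies the requirements of (a) with $\varepsilon/2$ in place of $\varepsilon$, except that it is not a polynomial. An injective $C^1$ map with invertible differential on a compact convex set is bi-Lipschitz, so it remains injective under small $C^1$ perturbations. A sufficiently close polynomial approximation of $\Phi_N$ in $C^2$ therefore proves (a).

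We turn to the corollary. For (i), take $F=1$. Then $|E_\phi F(x,t)|\ge c$ whenever $|x|\le c$ and $|t|\le c/\varepsilon$.

For (ii), let $f$ be the indicator function of $[-1,1]^d\times[-2\varepsilon,2\varepsilon]$. Then $\mu*f\ge c$ on $[0,1]^d\times[-\varepsilon,\varepsilon]$.

Part (iii) is immediate. ∎

### 4.3 Proof of Theorem 1.1(b)

Extend $a_N$ and $c_N$ to $\mathbb R$ by zero, and extend $b_N$ affinely beyond each endpoint. Let $\lambda_N$ be the increasing affine map taking $I_N$ onto $[0,1]$. Apply (3.2) to the three sequences
$$a_N\circ\lambda_N,\qquad(b_N\circ\lambda_N)',\qquad c_N\circ\lambda_N .$$
Denote the resulting functions by $\tilde a$, $\tilde b'$ and $\tilde c$, where $\tilde b(0)=0$. Put
$$\tilde\phi(\xi_1,\xi_2)=\tilde a(\xi_1)+\xi_2\tilde b(\xi_1)+\xi_2^2\tilde c(\xi_1).$$

For $\xi_1\in I_N$ we have, with a constant $\beta_N$,
$$\tilde\phi=\epsilon_N\phi_N(\lambda_N\xi_1,\xi_2)+\beta_N\xi_2.\tag{4.3}$$
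Let $G$ be the complement in $(0,1]$ of the interiors of the $I_N$. For $\xi_1\in G$ we have $\tilde b'(\xi_1)>0$, and
$$\nabla\tilde\phi=(\xi_2\tilde b',\tilde b),\qquad\det D^2\tilde\phi=-(\tilde b')^2 .$$
Thus $\det D^2\tilde\phi<0$ whenever $\xi_1>0$.

The function $\tilde b$ is strictly increasing on $G$. By (4.1), if $\xi_1$ is interior to $I_N$, then $\partial_2\tilde\phi$ lies strictly between the values of $\tilde b$ at the endpoints of $I_N$. Consequently the value of $\partial_2\tilde\phi$ determines one of two things:

- the point $\xi_1\in G$, in which case $\partial_1\tilde\phi$ determines $\xi_2$;
- the interval $I_N$ containing $\xi_1$, in which case (4.3) and Proposition 4.1 determine $(\xi_1,\xi_2)$.

Hence $\nabla\tilde\phi$ is injective on $\{\xi_1>0\}$.

Now let $\phi=\tilde\phi+\frac12\sum_{j\ge3}e_j\xi_j^2$. On the box
$$I_N\times[0,1]\times[0,(\epsilon_N/N)^{1/2}]^{d-2},$$
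this function is obtained from $\Phi_N$ by a transformation of the form (1.2). By Lemma 2.1 and (4.2),
$$\mathcal A(\phi,[0,1]^d)\ge\mathcal A(\Phi_N,[0,1]^d)\ge cN^{\frac2{dr}}$$
for every $N$. This proves (b). ∎

## 5 The convex case

### 5.1 Concentrating the curvature

Fix $N\ge2$ and put
$$Q=100N^2,\qquad b=\frac1{40Q},\qquad\xi_n=n+\frac{n^2}Q\quad(1\le n\le N).$$
The intervals $J_n=[\xi_n-b,\xi_n+b]$ are disjoint and contained in $[0,N+1]$.

**Lemma 5.1.** *There is a smooth function $\varphi_N$ on $\mathbb R$ with $\varphi_N''>0$ and $|\varphi_N'|\le3N$, such that for $1\le n\le N$,*
$$\varphi_N(\xi_n)=n^2,\qquad\varphi_N''\ge\frac1{30b}\ \text{ on }J_n .$$

*Proof.* The affine functions
$$\ell_n(\xi)=\frac{2n\xi-n^2}{1+2n/Q}$$
have slopes in $(0,2N]$ and satisfy
$$m^2-\ell_n(\xi_m)=\frac{(m-n)^2}{1+2n/Q}\ge\frac12(m-n)^2 .$$
In particular $\ell_n(\xi_n)=n^2$. Define
$$p_n(\xi)=\ell_n(\xi)+\frac1{10}\Big(\sqrt{b^2+(\xi-\xi_n)^2}-b\Big).$$
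Then $p_n(\xi_n)=n^2$, $|p_n'|\le3N$ and $p_n''>0$. On $J_n$ we have $p_n''\ge1/(30b)$.

Let $m\ne n$. Since $|\xi_n-\xi_m|\le2|n-m|$,
$$p_n(\xi_n)-p_m(\xi_n)\ge\frac12(m-n)^2-\frac15|m-n|\ge\frac3{10}.$$
Hence $p_n-p_m\ge\frac3{10}-6Nb\ge\frac14$ on $J_n$.

The function $\varphi_N=M(p_1,\dots,p_N)$ therefore equals $p_n$ on $J_n$. The remaining claims follow from (3.1). ∎

### 5.2 The lower bound

**Proposition 5.2.** *Let $F$ be the indicator function of $\bigcup_nJ_n$, and let $T=1/(15Nb)$. For every admissible triple,*
$$\|E_{\varphi_N}F\|_{L^r_t([0,T];L^q_x)}\ge cN^{\frac1r-\frac2q}\|F\|_{L^s}.$$

*Proof.* The choice of $\xi_n$ gives the identity
$$x\xi_n+t\varphi_N(\xi_n)=nx+n^2\Big(t+\frac xQ\Big).\tag{5.1}$$

Fix $t\in[0,T]$. There is $j\in\{0,\dots,Q-1\}$ such that $t+2\pi j/Q$ lies within $\pi/Q$ of $2\pi\mathbb Z$. Let $x=2\pi j+y$ with $0\le y\le\frac1{10N}$. For every $n$, the distance of (5.1) from $2\pi\mathbb Z$ is then at most
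$$Ny+\frac{N^2(\pi+y)}Q\le0.14 .$$

We also have $0\le x\le2\pi Q$. So for $\xi\in J_n$, the phase $x\xi+t\varphi_N(\xi)$ differs from (5.1) by at most
$$2\pi Qb+3NbT\le0.36 .$$

On the whole support of $F$, the phase is therefore within $\frac12$ of $2\pi\mathbb Z$. Lemma 5.1 gives
$$\operatorname{Re}E_{\varphi_N}F(x,t)\ge\frac12\cdot2Nb\,(30b)^{-1/r}.$$
For each $t\in[0,T]$ this holds on an $x$-interval of length $\frac1{10N}$.

Since $\|F\|_{L^s}=(2Nb)^{1/s}$, the ratio of the two norms is at least
$$c\,(Nb)^{1/s'}\,b^{-1/r}\,N^{-1/q}\,(Nb)^{-1/r}=c\,N^{1/r}b^{1/q},$$
where we used $\frac1{s'}=\frac1q+\frac2r$. As $b=(4000N^2)^{-1}$, the proposition follows. ∎

### 5.3 Proof of Theorem 1.3

For (a), put
$$\phi(\xi)=\frac{\varphi_N((N+1)\xi)}{3N(N+1)},\qquad0\le\xi\le1.$$
Then $\phi''>0$ and $|\phi'|\le1$. The change of variables behind (1.2) turns the time interval $[0,T]$ into $[0,3N(N+1)T]$, whose length is at most $C_0N^3$ for an absolute constant $C_0$. Let $N$ be the largest integer with $C_0N^3\le R$, and apply Proposition 5.2.

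For (b), let $\lambda_N$ now be the increasing affine map taking $I_N$ onto $[0,N+1]$. Apply (3.2) with $g_1=1$ and $g_N=\varphi_N''\circ\lambda_N$ for $N\ge2$, and let $\phi$ satisfy $\phi''=g$. Then $\phi\in C^\infty([0,1])$ and $\phi''>0$ on $(0,1]$.

On $I_N$, the function $\phi$ is a positive multiple of $\varphi_N\circ\lambda_N$ plus an affine function. By (1.2) and Proposition 5.2,
$$\mathcal A(\phi,[0,1])\ge\mathcal A(\varphi_N,[0,N+1])\ge cN^{\frac1r-\frac2q}$$
for every $N\ge2$. The right-hand side is unbounded when $q>2r$. ∎
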